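\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newcommand{\G}{\mathcal{G}}
\newcommand{\GM}{\mathcal{GM}}
\newcommand{\lk}{\lambda_{k}}
\newcommand{\ep}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{A short proof of global existence for degenerate Kirchhoff
equations with spectral gap data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the abstract Kirchhoff equation
$$u''+m(|A^{1/2}u|^{2})Au=0,$$
in which $m$ is nonnegative and has a prescribed continuity modulus.
M.~Ghisi and M.~Gobbino showed that a global solution exists when the
initial data have suitable gaps in their spectrum.

We give a short and self-contained proof of their theorem. Instead of
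mollifying the coefficient in time, we replace $m$ by a difference
quotient of its primitive. The growth of the Fourier components is then
controlled by the total variation of $|A^{1/2}u|^{2}$, and one scalar
inequality settles both the strictly and the weakly hyperbolic case.
The proof uses neither a local existence theorem for the Kirchhoff
equation nor the well-posedness theory of its linearization.

\bigskip
\noindent\textbf{Mathematics Subject Classification 2020 (MSC2020):}
35L72, 35L80, 35L90.
\end{abstract}

\section{Introduction}

Let $A$ be a nonnegative self-adjoint operator on a real Hilbert space
$H$ with norm $|\cdot|$, and let $m:[0,+\infty)\to[0,+\infty)$ be
continuous. Our subject is the problem
\begin{equation}\label{pbm}
u''(t)+m(|A^{1/2}u(t)|^{2})Au(t)=0,
\qquad u(0)=u_{0},\quad u'(0)=u_{1}.
\end{equation}
The model case is $A=-\Delta$ on an open set
$\Omega\subseteq\mathbb{R}^{d}$, which gives the Kirchhoff equation
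$$u_{tt}-m\left(\int_{\Omega}|\nabla u|^{2}\,dx\right)\Delta u=0.$$
One speaks of strict hyperbolicity when $m$ has a positive lower bound,
and of weak hyperbolicity when $m$ is only assumed to be nonnegative.

The following existence results form the background of this paper.
\begin{enumerate}
\item[(E1)] If $m$ is Lipschitz continuous and the equation is strictly
hyperbolic, data in $D(A^{3/4})\times D(A^{1/4})$ give a local solution
(see \cite{ap}).
\item[(E2)] Analytic data give a global solution for every continuous
$m\geq 0$ (see \cite{as,das}).
\item[(E3)] Between these extremes, local solutions exist in
Gevrey-type spaces determined by the continuity modulus of $m$ (see
\cite{hiro-local,gg-loss}).
\end{enumerate}

\textsc{R.~Manfrin} \cite{manfrin1,manfrin2} discovered that, for smooth
and strictly positive $m$, large gaps in the spectrum of the data lead
to global solutions (see also \cite{hiro-gap}). \textsc{M.~Ghisi} and
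\textsc{M.~Gobbino} \cite{gg} carried this over to the whole range
(E3), degenerate equations included. Later results on spectral gaps
\cite{gg-qa,hiro-class,gg-energy} concern nonlinearities that are
positive and at least locally Lipschitz continuous. As far as we know,
the original proof is still the only one available for the theorem of
\cite{gg} in its full generality.

That proof starts from a maximal solution provided by (E3). On an
interval where the derivative of $\sigma(t):=|A^{1/2}u(t)|^{2}$ obeys a
tentative bound, it computes the continuity modulus of $m(\sigma(t))$,
extends this function outside the interval, and mollifies it in time.
The resulting energy estimates confirm the bound, and the linear theory
of \cite{dgcs,cjs}, together with (E3), allows one to continue the
solution. The strictly and the weakly hyperbolic case are treated
separately, each with its own regularization and its own constants.

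In this paper we regularize $m$ itself, before any solution is
considered. If $M$ is a primitive of $m$, we use
$$a(x):=\omega(\ep)+\frac{M(x+\ep)-M(x)}{\ep},$$
where $\omega$ is the continuity modulus of $m$ and $\ep$ depends only
on the frequency. The energy with coefficient $a(\sigma(t))$ can be
differentiated by the chain rule, with no prior information on
$\sigma$. This bounds the components of high frequency in terms of the
single quantity
$$s(t):=1+t+\int_{0}^{t}|\sigma'(\tau)|\,d\tau$$
(Lemma~\ref{lemma}). The gap condition then gives, in both cases, an
implication of the form
$$s(t)\leq c\rho^{\beta}\quad\Longrightarrow\quad
s'(t)\leq K\rho^{\kappa},$$
with $\kappa<\beta$ and $\rho$ as large as we wish. Hence $s$ is bounded
on bounded intervals. We apply this to Galerkin approximations, which
are global from the outset, and we pass to the limit. The only outside
facts we need are the basic theorems on ordinary differential equations,
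Ascoli's theorem, and dominated convergence.

Several ingredients are borrowed. Energies with a frequency-dependent
regularized coefficient are due to \textsc{F.~Colombini},
\textsc{E.~De~Giorgi} and \textsc{S.~Spagnolo} \cite{dgcs}, and in the
degenerate case to \textsc{F.~Colombini}, \textsc{E.~Jannelli} and
\textsc{S.~Spagnolo} \cite{cjs}. From \cite{gg} we take the two choices
of $\ep$, the absorption of $1/\omega(\ep)$ into the exponential, and
the continuity argument based on splitting the frequencies at a gap.
The closest precedent for our regularization is \cite{gg-uniq}, where
$\sigma$ is taken as a new time on an interval in which it is monotone,
and $m$ is mollified in that variable; here no monotonicity is needed.
For Lipschitz continuous and strictly positive $m$, an estimate of the
components similar to ours appears in \cite{gg-qa}. Increments of $M$
occur, in a different energy, in \cite{gg-energy}. The Galerkin scheme
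is standard for this equation (see \cite{gg-survey,gg-energy}).

Section~\ref{sec:prelim} fixes the notation and the assumptions,
Section~\ref{sec:main} contains the statement, and
Section~\ref{sec:proofs} contains the proof.

\section{Preliminaries}\label{sec:prelim}

We work in the setting of \cite{gg}. Thus $H$ has an orthonormal basis
$\{e_{k}\}_{k\geq 1}$ with $Ae_{k}=\lk^{2}e_{k}$ and $\lk\geq 0$. The
sequence $\{\lk\}$ need not be monotone or divergent. Given a weight
$\varphi:[0,+\infty)\to(0,+\infty)$ and numbers $r\geq 0$ and
$\alpha\geq 0$, we denote by $\G_{\varphi,r,\alpha}(A)$ the Hilbert
space of all $z=\sum_{k}z_{k}e_{k}\in H$ for which the squared norm
$$|z|^{2}+\sum_{k=1}^{\infty}\lk^{4\alpha}z_{k}^{2}
\exp(r\varphi(\lk))$$
is finite. In particular $\G_{\varphi,0,\alpha}(A)=D(A^{\alpha})$. The
intersection of these spaces over all $r$ is denoted by
$\G_{\varphi,\infty,\alpha}(A)$.

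We adopt the convention that $\varphi$ is bounded on every bounded set
of the $\lk$'s. This is automatic if $\lk\to+\infty$ or if $\varphi$ is
locally bounded. Remark~\ref{rmk:phi} covers the remaining weights.

Let $\omega:[0,+\infty)\to[0,+\infty)$ be a continuity modulus, that
is, a continuous, increasing and subadditive function with
$\omega(0)=0$. We require that, for some constant $L$,
\begin{equation}\label{hp:m}
|m(x)-m(y)|\leq L\,\omega(|x-y|)\qquad\forall x,y\geq 0,
\end{equation}
and we set $M(x):=\int_{0}^{x}m(y)\,dy$. The weight and the modulus are
linked, through a constant $\Lambda$, in one of two ways.
\begin{enumerate}
\item[(SH)] \emph{Strictly hyperbolic case.} There is $\nu>0$ such that
$m\geq\nu$, and
$$x\,\omega(1/x)\leq\Lambda\varphi(x)\qquad\forall x>0.$$
In this case we set $\kappa:=1$.
\item[(WH)] \emph{Weakly hyperbolic case.} We have
$$x\leq\Lambda\varphi\left(\frac{x}{\sqrt{\omega(1/x)}}\right)
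\qquad\forall x>0.$$
In this case we set $\kappa:=2$ and $\nu:=0$, so that again $m\geq\nu$.
\end{enumerate}

A \emph{global solution} of (\ref{pbm}) is a function
$$u\in C^{0}\left([0,+\infty);D(A^{3/4})\right)\cap
C^{1}\left([0,+\infty);D(A^{1/4})\right)$$
that takes the initial data and satisfies the equation componentwise,
or equivalently in the dual of $D(A^{1/4})$.

\section{Main result}\label{sec:main}

Let $\{\rho_{n}\}$ be a sequence of positive numbers with
$\rho_{n}\to+\infty$, and let $\beta>0$. Following \cite{gg}, we denote
by $\GM^{(\beta)}_{\varphi,\{\rho_{n}\},\alpha}(A)$ the set of all
$z\in H$ such that
\begin{equation}\label{defn:GM}
\sum_{\lk>\rho_{n}}\lk^{4\alpha}z_{k}^{2}
\exp\left(\rho_{n}^{\beta}\varphi(\lk)\right)\leq\rho_{n}
\qquad\forall n.
\end{equation}
This set is contained in $D(A^{\alpha})$. Choosing $n$ with
$\rho_{n}^{\beta}\geq r$, and using the convention on $\varphi$ for the
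terms with $\lk\leq\rho_{n}$, we see that it is contained in every
$\G_{\varphi,r,\alpha}(A)$. Thus
\begin{equation}\label{inclusion}
\GM^{(\beta)}_{\varphi,\{\rho_{n}\},\alpha}(A)\subseteq
\G_{\varphi,\infty,\alpha}(A).
\end{equation}

\begin{thm}[Ghisi and Gobbino]\label{thm}
Assume (\ref{hp:m}) and either {\rm(SH)} or {\rm(WH)}. Let
$\beta>\kappa$, and let
\begin{equation}\label{hp:data}
(u_{0},u_{1})\in\GM^{(\beta)}_{\varphi,\{\rho_{n}\},3/4}(A)\times
\GM^{(\beta)}_{\varphi,\{\rho_{n}\},1/4}(A).
\end{equation}
Then (\ref{pbm}) has a global solution $u$ such that
\begin{equation}\label{th:reg}
u\in C^{0}\left([0,+\infty);\G_{\varphi,r,3/4}(A)\right)\cap
C^{1}\left([0,+\infty);\G_{\varphi,r,1/4}(A)\right)
\qquad\forall r>0.
\end{equation}
\end{thm}

\begin{rmk}
Theorem~3.1 of \cite{gg} is the case $\beta=2$ under (SH) and $\beta=3$
under (WH). The wider range $\beta>\kappa$ is pointed out in Remark~3.5
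of the same paper. In formula (3.4) of the arXiv version of \cite{gg}
the indices $3/4$ and $1/4$ are interchanged. This is a misprint: taken
literally, the formula would force $u_{1}\in D(A^{3/4})$, which does
not follow from the assumptions when $\varphi$ is constant. The
regularity obtained in the proof given there is (\ref{th:reg}).
\end{rmk}

\begin{rmk}\label{rmk:phi}
The convention on $\varphi$ is implicit in \cite{gg}, whose proof
relies on (\ref{inclusion}). We use it only in the last paragraph of
our proof, in order to know that
\begin{equation}\label{data-G}
u_{0}\in\G_{\varphi,\infty,3/4}(A)\cap\G_{\varphi,\infty,1/4}(A),
\qquad u_{1}\in\G_{\varphi,\infty,1/4}(A).
\end{equation}
For a completely arbitrary $\varphi$ our proof therefore still yields a
global solution, and this solution satisfies (\ref{th:reg}) whenever
(\ref{data-G}) holds. If (\ref{data-G}) fails, then (\ref{th:reg}) is
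already false at $t=0$. Hence no case is lost.
\end{rmk}

\section{Proofs}\label{sec:proofs}

\subsection{The estimate for one frequency}

Let us set $\lambda_{*}:=\max\{1,\omega(1)^{-1/2}\}$.

\begin{lemma}\label{lemma}
Assume (\ref{hp:m}) and either {\rm(SH)} or {\rm(WH)}. For every
$\mu\geq 0$ there is a constant $\Gamma>0$ with the following property.
Let $\lambda\geq\lambda_{*}$, let $\sigma:[0,+\infty)\to[0,+\infty)$ be
any function of class $C^{1}$ with $m(\sigma(0))\leq\mu$, and let $v$
be a solution of
$$v''(t)+\lambda^{2}m(\sigma(t))v(t)=0.$$
Then $F(t):=v'(t)^{2}+\lambda^{2}v(t)^{2}$ and
$s(t):=1+t+\int_{0}^{t}|\sigma'(\tau)|\,d\tau$ satisfy
$$F(t)\leq\Gamma F(0)\exp\left(\Gamma\varphi(\lambda)s(t)\right)
\qquad\forall t\geq 0.$$
\end{lemma}

\begin{proof}
The letter $C$ stands for constants that depend only on $\omega(1)$,
$L$, $\Lambda$, $\nu$, $\mu$. We first choose $\ep\in(0,1]$ so that,
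with $\delta:=\nu+\omega(\ep)$,
\begin{equation}\label{eps}
\frac{\omega(\ep)}{\ep\delta}\leq C\varphi(\lambda),
\qquad\qquad
\frac{\lambda\,\omega(\ep)}{\sqrt{\delta}}\leq C\varphi(\lambda).
\end{equation}
Under (SH) we take $\ep:=1/\lambda$, and we use (SH) with $x=\lambda$
and the bound $\delta\geq\nu$. Under (WH) we take the solution of
$\lambda\ep\sqrt{\omega(\ep)}=1$, which lies in $(0,1]$ because
$\lambda\sqrt{\omega(1)}\geq 1$. Then both left-hand sides equal
$1/\ep$, and (WH) with $x=1/\ep$ gives
$1/\ep\leq\Lambda\varphi(\lambda)$.

Now let
$$a(x):=\omega(\ep)+\frac{1}{\ep}\int_{x}^{x+\ep}m(y)\,dy.$$
Since $m\geq\nu$ and $a'(x)=(m(x+\ep)-m(x))/\ep$, from (\ref{hp:m}) we
get
$$a\geq\delta,\qquad |a-m|\leq(1+L)\,\omega(\ep),\qquad
|a'|\leq L\,\frac{\omega(\ep)}{\ep}.$$
The energy $E:=(v')^{2}+\lambda^{2}a(\sigma)v^{2}$ satisfies
$\lambda^{2}v^{2}\leq E/\delta$ and
$2\lambda|vv'|\leq E/\sqrt{\delta}$. Therefore, by (\ref{eps}),
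\begin{align*}
E'&=\lambda^{2}a'(\sigma)\sigma'v^{2}
+2\lambda^{2}\left(a(\sigma)-m(\sigma)\right)vv'\\
&\leq\left(L\,\frac{\omega(\ep)}{\ep\delta}\,|\sigma'|
+(1+L)\frac{\lambda\,\omega(\ep)}{\sqrt{\delta}}\right)E
\;\leq\; C\varphi(\lambda)\,s'E,
\end{align*}
and hence $E(t)\leq E(0)\exp\left(C\varphi(\lambda)(s(t)-1)\right)$.

It remains to compare $E$ with $F$. We have $E(0)\leq CF(0)$, because
$a(\sigma(0))\leq\mu+(1+L)\omega(1)$. Subadditivity gives
$\omega(1)\leq\lceil 1/\ep\rceil\omega(\ep)\leq 2\omega(\ep)/\ep$, so
the first inequality in (\ref{eps}) implies
$1/\delta\leq C\varphi(\lambda)$. Thus
$$F(t)\leq(1+1/\delta)E(t)\leq\exp(C\varphi(\lambda))E(t),$$
and the conclusion follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm}}

Let $u_{0k}$ and $u_{1k}$ be the components of the data, and let
$d_{k}:=u_{1k}^{2}+\lk^{2}u_{0k}^{2}$. Then $\sum_{k}d_{k}<+\infty$,
and assumption (\ref{hp:data}) yields
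\begin{equation}\label{gap}
\sum_{\lk>\rho_{n}}\lk d_{k}
\exp\left(\rho_{n}^{\beta}\varphi(\lk)\right)\leq 2\rho_{n}
\qquad\forall n.
\end{equation}
Let $\Gamma$ be the constant of Lemma~\ref{lemma} corresponding to
$\mu:=\max\{m(x):0\leq x\leq|A^{1/2}u_{0}|^{2}\}$.

\paragraph{Galerkin approximations}

For every $N\geq 1$, Peano's theorem provides a noncontinuable solution
$w_{N}=\sum_{k\leq N}v_{N,k}e_{k}$ of the finite system
$$v_{N,k}''+\lk^{2}m(\sigma_{N})v_{N,k}=0,\qquad
v_{N,k}(0)=u_{0k},\quad v_{N,k}'(0)=u_{1k}\qquad(k\leq N),$$
where $\sigma_{N}:=|A^{1/2}w_{N}|^{2}$. The derivative of
$|w_{N}'|^{2}+M(\sigma_{N})$ vanishes and $M$ is nondecreasing. Setting
$H_{0}:=|u_{1}|^{2}+M(|A^{1/2}u_{0}|^{2})$, we deduce that
\begin{equation}\label{energy}
|w_{N}'(t)|^{2}\leq H_{0},\qquad
\nu\sigma_{N}(t)\leq H_{0},\qquad
|w_{N}(t)|\leq|u_{0}|+t\sqrt{H_{0}}.
\end{equation}
In particular $w_{N}$ is defined for all $t\geq 0$. We put
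$v_{N,k}:=0$ for $k>N$, and
$$F_{N,k}:=(v_{N,k}')^{2}+\lk^{2}v_{N,k}^{2},\qquad
s_{N}(t):=1+t+\int_{0}^{t}|\sigma_{N}'(\tau)|\,d\tau.$$

\paragraph{A priori estimate}

Fix $T>0$, and let $\rho:=\rho_{n}\geq\lambda_{*}$, with $n$ to be
chosen. We claim that there is a constant $K$, independent of $N$ and
$n$, such that for every $t\in[0,T]$
\begin{equation}\label{key}
\Gamma s_{N}(t)\leq\rho^{\beta}\quad\Longrightarrow\quad
s_{N}'(t)\leq K\rho^{\kappa}.
\end{equation}
Indeed, if $\Gamma s_{N}(t)\leq\rho^{\beta}$, then Lemma~\ref{lemma}
gives
\begin{equation}\label{high}
F_{N,k}(t)\leq\Gamma d_{k}\exp\left(\rho^{\beta}\varphi(\lk)\right)
\qquad\text{whenever }\lk>\rho.
\end{equation}
Together with (\ref{gap}), this shows that at time $t$
$$2\sum_{\lk>\rho}\lk^{2}|v_{N,k}v_{N,k}'|\leq
\sum_{\lk>\rho}\lk F_{N,k}\leq 2\Gamma\rho.$$
For the other frequencies, the Cauchy--Schwarz inequality and
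(\ref{energy}) give
$$\sum_{\lk\leq\rho}\lk^{2}|v_{N,k}v_{N,k}'|\leq
\begin{cases}
\rho\sqrt{\sigma_{N}}\,|w_{N}'|\leq\rho H_{0}/\sqrt{\nu}
&\text{under (SH)},\\[1ex]
\rho^{2}|w_{N}|\,|w_{N}'|\leq
\rho^{2}\left(|u_{0}|+T\sqrt{H_{0}}\right)\sqrt{H_{0}}
&\text{under (WH)}.
\end{cases}$$
Since $s_{N}'=1+2\left|\sum_{k}\lk^{2}v_{N,k}v_{N,k}'\right|$ and
$\rho\geq 1$, this proves (\ref{key}).

As $\beta>\kappa$, we can now fix $n$ so large that
$\Gamma(1+KT\rho^{\kappa})<\rho^{\beta}$. The increasing function
$\Gamma s_{N}$ starts below $\rho^{\beta}$. If it reached
$\rho^{\beta}$ at a time $\tau\leq T$, then integrating (\ref{key})
over $[0,\tau]$ would give
$\rho^{\beta}\leq\Gamma(1+KT\rho^{\kappa})$, which is false. Therefore
(\ref{high}) and the bound $|\sigma_{N}'|\leq K\rho^{\kappa}$ hold on
the whole of $[0,T]$, for every $N$.

\paragraph{Passing to the limit}

Since $\sigma_{N}(0)\leq|A^{1/2}u_{0}|^{2}$, the functions $\sigma_{N}$
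are equi-bounded and equi-Lipschitz on every interval $[0,T]$. By
Ascoli's theorem and a diagonal argument, a subsequence converges
locally uniformly on $[0,+\infty)$ to a continuous function
$\sigma\geq 0$. Let $v_{k}$ be the solution of the linear problem
\begin{equation}\label{limit}
v_{k}''+\lk^{2}m(\sigma)v_{k}=0,\qquad
v_{k}(0)=u_{0k},\quad v_{k}'(0)=u_{1k}.
\end{equation}
By continuous dependence on the coefficient, along the subsequence we
have $v_{N,k}\to v_{k}$ in $C^{1}([0,T])$ for every $k$ and every $T$.

Fix $T$ again, and let $\rho$ be the value chosen above. For
$\lk\leq\rho$ we have
$$F_{N,k}'=2\lk^{2}\left(1-m(\sigma_{N})\right)v_{N,k}v_{N,k}'
\leq\rho\left|1-m(\sigma_{N})\right|F_{N,k},$$
and $m(\sigma_{N})$ is bounded on $[0,T]$ uniformly in $N$. Combining
this with (\ref{high}), we find a constant $B$ such that, for all $N$
and all $t\in[0,T]$,
$$F_{N,k}(t)\leq b_{k}:=
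\begin{cases}
Bd_{k}&\text{if }\lk\leq\rho,\\
Bd_{k}\exp\left(\rho^{\beta}\varphi(\lk)\right)&\text{if }\lk>\rho.
\end{cases}$$
By (\ref{gap}) the series $\sum_{k}(1+\lk)b_{k}$ converges. Dominated
convergence in the identity
$\sigma_{N}=\sum_{k}\lk^{2}v_{N,k}^{2}$ thus gives
\begin{equation}\label{sigma}
\sigma(t)=\sum_{k=1}^{\infty}\lk^{2}v_{k}(t)^{2}.
\end{equation}
Moreover, on $[0,T]$ the limits satisfy
\begin{equation}\label{bound}
(v_{k}')^{2}+\lk^{2}v_{k}^{2}\leq b_{k},
\qquad\text{and hence}\qquad
|v_{k}|\leq|u_{0k}|+T\sqrt{b_{k}}.
\end{equation}
It follows that the series $u:=\sum_{k}v_{k}e_{k}$ and its termwise
derivative converge uniformly on $[0,T]$, in $D(A^{3/4})$ and in
$D(A^{1/4})$ respectively. Since $T$ is arbitrary, (\ref{limit}) and
(\ref{sigma}) say that $u$ is a global solution of (\ref{pbm}).

\paragraph{Regularity}

The data satisfy (\ref{data-G}), by (\ref{inclusion}) and because
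$\varphi$ is bounded on the $\lk$'s that lie in $[0,1]$. Hence, for
every $r>0$,
$$\sum_{k=1}^{\infty}\lk b_{k}\exp(r\varphi(\lk))\leq
B\sum_{k=1}^{\infty}\lk d_{k}
\exp\left((r+\rho^{\beta})\varphi(\lk)\right)<+\infty.$$
By (\ref{bound}), the series for $u$ and $u'$ converge uniformly on
$[0,T]$ also in $\G_{\varphi,r,3/4}(A)$ and in
$\G_{\varphi,r,1/4}(A)$, respectively. Since
$u(t)=u_{0}+\int_{0}^{t}u'(\tau)\,d\tau$ with
$u_{0}\in\G_{\varphi,r,1/4}(A)$, this proves (\ref{th:reg}).\qed

\end{document}
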